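\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\title{Almost sharp lower bounds for the Kirby-Thompson invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{claim}[lemma]{Claim}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\med}{\mathrm{med}}
\newcommand{\fr}{\mathrm{fr}}
\newcommand{\Int}{\mathrm{Int}\,}

\begin{document}
\begin{abstract}
We determine, up to logarithmic factors, how much information a closed $4$-manifold with a given Kirby-Thompson invariant can contain. Modulo the summands $S^1\times S^3$, $S^2\times S^2$ and $\pm\C P^2$, the number of smooth $4$-manifolds with invariant at most $n$ lies between $\exp(cn\log n)$ and $\exp(Cn\log^3n)$. The least invariant of a $4$-manifold with a prescribed fundamental group agrees with the presentation length of the group up to logarithmic factors. We also show that, once such summands are removed, the invariant bounds the number of crossings of some trisection diagram polynomially.
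\end{abstract}
\maketitle

\section{Introduction}
A trisection cuts a closed connected oriented smooth $4$-manifold $X$ into three $1$-handlebodies meeting along a surface. Gay and Kirby \cite{GK} proved that one always exists, so $X$ is recorded by three cut systems on a surface. Kirby and Thompson \cite{KT} used this description to define an invariant $L_X$. It counts the replacements of curves needed to bring the three pairs of cut systems into standard position one after another.

Call a $4$-manifold {\it standard} if it is a connected sum of copies of $S^4$, $S^1\times S^3$, $S^2\times S^2$, $\C P^2$ and $\overline{\C P^2}$. By \cite{KT}, these are exactly the manifolds with $L_X=0$, and the value $1$ does not occur. Ogawa \cite{O} excluded the value $2$. Asano, Naoe and Ogawa \cite{ANO} found the first non-zero value, namely $6$ for the spin of $L(2,1)$. They also proved that $L_X\geq C\sqrt{\log|H_1(X)|}$ when $H_1(X)$ is finite, so the invariant is unbounded. Recently Dunfield, Kegel, Li and Ren \cite{DKLR} showed that no algorithm computes it.

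The definition of $L_X$ restricts neither the genus of the surface nor the complexity of the new curve in a replacement. It is therefore not evident how much of $X$ is controlled by $L_X$. Our first theorem answers this up to a logarithmic factor. Let $N(n)$ be the least cardinality of a family of $4$-manifolds such that every $X$ with $L_X\leq n$ is diffeomorphic to the connected sum of a member of the family and a standard manifold.

\begin{maintheorem}\label{thm:1}
There are universal constants $c,C>0$ such that, for all sufficiently large $n$,
\[
c\,n\log n\leq\log N(n)\leq C\,n\log^3n.
\]
\end{maintheorem}

At most two standard manifolds have given $b_1$, $b_2^+$ and $b_2^-$. Thus Theorem~\ref{thm:1} gives lower bounds for exotic smooth structures: among any $m$ homeomorphic and pairwise non-diffeomorphic $4$-manifolds, with $m$ large, one satisfies $L_X\geq c\log m/(\log\log m)^3$.

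Our second theorem describes the dependence on the fundamental group. The {\it presentation length} $T(\pi)$ of a finitely presented group $\pi$ is the least number of relators in a finite presentation all of whose relators have length at most three (see Delzant \cite{De}).

\begin{maintheorem}\label{thm:2}
There is a universal constant $C$ with the following properties.
\begin{enumerate}
\item Every closed connected oriented smooth $4$-manifold $X$ satisfies
\[
T(\pi_1(X))\leq C\,L_X\log^3(L_X+2).
\]
\item Every finitely presented group $\pi$ is the fundamental group of such a manifold with $L_X\leq C\,T(\pi)\log(T(\pi)+2)$.
\end{enumerate}
\end{maintheorem}

The order $p$ of the torsion subgroup of $H_1(X)$ is at most $3^{T(\pi_1(X))}$. So (1) replaces the bound $\sqrt{\log p}$ of \cite{ANO} by $(\log p)^{1-o(1)}$, and it applies equally to manifolds with $H_1(X)=0$. The same method bounds the size of a diagram.

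\begin{maintheorem}\label{thm:3}
There is a universal constant $C$ such that every closed connected oriented smooth $4$-manifold $X$ is the connected sum of a standard manifold and a manifold having a trisection diagram with at most $(L_X+2)^C$ crossings.
\end{maintheorem}

The proofs rest on two ideas. First, we project the curves of a trisection to a veering triangulation \cite{Ag,Gu}, using the rectangle hulls of Minsky and Taylor \cite{MT}, and take a median there. This gives one triangulation of the surface that is well placed for all three handlebodies. It plays the role of the centroid of Behrstock and Minsky \cite{BM}, but no constant depends on the genus. Second, during $m$ consecutive replacements all but $m$ curves stay fixed, so a handlebody only sees what happens on a surface of genus $m$. Repeatedly halving the sequence, as in offline algorithms for dynamic graphs \cite{Ep}, then gives an almost linear estimate.

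Section~\ref{sec:pre} fixes definitions and studies moves on triangulations of surfaces. Sections~\ref{sec:one} and \ref{sec:three} contain the halving argument and the median construction. In Section~\ref{sec:static} we control the genus by removing standard summands. Section~\ref{sec:upper} proves the upper bound of Theorem~\ref{thm:1}, Theorem~\ref{thm:2}(1) and Theorem~\ref{thm:3}. The examples for the remaining statements are built in Section~\ref{sec:ex}.

\section{Preliminaries}\label{sec:pre}
We fix an integer $n\geq2$. Constants in $O(\cdot)$ are universal, and a quantity is {\it polynomial} if it is at most $n^{O(1)}$. Surfaces are compact and oriented. Their self-homeomorphisms preserve orientation and fix the boundary pointwise. The Dehn twist about $\delta$ is denoted by $t_\delta$.

A graph in a surface {\it carries} a closed curve if the curve is freely homotopic into the graph. A simple closed curve on the boundary of a handlebody $H$ is {\it meridional} if it bounds a disk in $H$. This includes curves that are trivial in $\partial H$.

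\subsection{Loops and the Kirby-Thompson invariant}
A {\it cut system} of a closed surface $\Sigma$ of genus $g$ consists of $g$ disjoint simple closed curves with connected complement. Two cut systems are joined by a {\it type-$0$ edge} if they share $g-1$ curves and the remaining two curves are disjoint. They then determine the same handlebody. A pair of cut systems is {\it good} if their curves can be matched so that partners coincide or cross exactly once, and all other pairs of curves are disjoint.

A {\it loop} consists of three paths of type-$0$ edges, from $\alpha_\beta$ to $\alpha_\gamma$, from $\beta_\alpha$ to $\beta_\gamma$ and from $\gamma_\alpha$ to $\gamma_\beta$, such that
\[
(\alpha_\beta,\beta_\alpha),\qquad(\alpha_\gamma,\gamma_\alpha),\qquad(\beta_\gamma,\gamma_\beta)
\]
are good. Its {\it length} is the total number of edges. We refer to $\alpha,\beta,\gamma$ as {\it colors}.

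The paths determine handlebodies $H_\alpha,H_\beta,H_\gamma$ bounded by $\Sigma$, and these determine a trisected closed $4$-manifold \cite{GK}. To build it, attach $2$-handles to $\Sigma\times B^2$ along one cut system of each color, placed in three fibers of $\Sigma\times S^1$. Then attach $3$- and $4$-handles, which can be done in only one way \cite{LP}. The invariant $L_X$ is the least length of a loop giving $X$. This is the definition of \cite{KT,ANO} with the type-$1$ edges, which are not counted, left out.

\subsection{Moves on triangulations}
Triangulations may have loops and multiple edges, and are considered up to isotopy relative to the boundary. We write $|U|$ for the number of triangles of $U$. We use two moves.
\begin{itemize}
\item A {\it disk move} retriangulates a disk made of triangles without changing its boundary. The disk need only be embedded on its interior. The cost is the number of triangles removed plus the number inserted.
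\item A {\it twist move} replaces an annulus made of two triangles by its image under the $k$-th power of the twist about its core. Its cost is $1$. We require $|k|\leq n^{K}$, where $K$ is a sufficiently large universal constant.
\end{itemize}
Let $d(U,U')$ be the least cost of a sequence of moves from $U$ to $U'$.

If $U$ and $U'$ have the same boundary edges and their overlay has $s$ edges, then $d(U,U')=O(s)$. Indeed, they have a common subdivision with $O(s)$ triangles. We reach it from either one by coning the triangles, subdividing the edges, and retriangulating each original triangle.

\subsection{Close triangulations and frames}
Let $S$ be a surface each of whose components has boundary and is not a disk. Choose a base point on each boundary circle. All triangulations of $S$ will have polynomially many triangles and have the base points among their vertices. A {\it frame} is a triangulation with no other vertices. A frame of a connected $S$ has $O(1+|\chi(S)|)$ triangles.

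We say that $U$ and $U'$ are {\it close} if every edge path of length $k$ between base points in either one is homotopic, relative to its ends, to an edge path of length at most $n^{O(1)}k$ in the other. Closeness is transitive. It is preserved by subdivision, by retriangulating disjoint disks, by gluing surfaces along boundary circles, and by capping boundary circles with disks. Each closeness statement below uses a bounded number of these operations, so its exponent is universal.

\begin{lemma}\label{lem:frame}
The following hold.
\begin{enumerate}
\item Each triangulation $U$ is close to a frame $\fr(U)$. If each boundary circle is a single edge of $U$, then $d(U,\fr(U))=O(|U|)$.
\item For any $U$ and $U'$, there is a homeomorphism $f$ with $f(U)$ close to $U'$.
\item Suppose that $V$ and $V'$ are close, have at most $s=O(n)$ triangles, and have one edge on each boundary circle. Then $d(V,V')=O(s\log n)$.
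\end{enumerate}
\end{lemma}

Lackenby and Yazdi \cite{LY} prove an algorithmic statement similar to (3) that is cubic in $s$. We need the linear dependence.

\begin{proof}
(1) Choose a spanning forest of the $1$-skeleton with one base point in each tree, containing all but one edge of each boundary circle. Contract it, discard trivial loops and identify parallel edges. The result is a frame whose edges are represented by paths of length $O(|U|)$, so it is close to $U$. Under the extra hypothesis, the contraction takes place in disks around the branches of the forest. Their boundaries cross the edges $O(|U|)$ times in all, which gives the bound on the cost.

(2) By \cite{MSTW}, two systems of non-crossing arcs, with $k$ arcs in all, cross $O(k^4)$ times after a suitable homeomorphism is applied to one of them. Apply this to $\fr(U)$ and $\fr(U')$.

(3) By (1), we may assume that $V$ and $V'$ are frames and that $S$ is connected. In minimal position they have polynomially many crossings. Delete the base points and double $S$ along its boundary. The frames double to ideal triangulations, for which we keep the same names. Let $\rho$ and $\rho'$ be the hyperbolic metrics with zero shears on $V$ and $V'$.

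Suppose that an essential simple closed curve meets $V$ minimally in $w$ points. Spacing its normal arcs evenly gives an annular neighborhood of modulus at least $1/O(w^2)$ for $\rho$. Its geodesic has length at least $w/O(s)$, since outside the standard cusp neighborhoods a unit segment meets $O(s)$ edges. Its extremal length therefore lies between $w^2/O(s^3)$ and $O(w^2)$. The same holds for $V'$ and $\rho'$, and the intersection numbers with $V$ and $V'$ have polynomial ratio. The Teichm\"uller distance is half the logarithm of the supremum of the ratios of extremal lengths \cite{Ke}. Hence $\rho$ and $\rho'$ are at distance $O(\log n)$.

Divide the Teichm\"uller geodesic into $r=O(\log n)$ segments of length at most one, at points $\rho=\rho_0,\ldots,\rho_r=\rho'$. The Douady--Earle extension \cite{DE} replaces the Teichm\"uller maps between consecutive points by uniformly bi-Lipschitz diffeomorphisms. These maps commute with the reflections, so they restrict to $S$. Closed geodesics of $\rho_0$ have length bounded below, because the double covers the modular orbifold. Thus closed geodesics of every $\rho_k$ have length at least $n^{-O(1)}$.

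Fix a Margulis constant $\mu$, and take $\varepsilon>0$ so small that our maps send $\varepsilon$-thin parts into $\mu$-thin parts. Triangulate the $\varepsilon$-thick part of $(S,\rho_k)$ by triangles uniformly bi-Lipschitz to an equilateral one. Each thin component is a disk or an annulus. Triangulate it with boundedly many triangles, using a spanning edge of length $O(\log n)$ in the annular case. By area, the resulting triangulation $W_k$ has $O(s)$ triangles. It subdivides the boundary edges, but this is harmless: work in a smaller copy of $S$ and cone off the bigon between each boundary edge and its copy.

Compare $W_k$ with the image of $W_{k-1}$. After an isotopy they cross $O(s)$ times outside the $\mu$-thin part, since each triangle there meets boundedly many triangles of the other triangulation. In each component of the $\mu$-thin part both have boundedly many triangles. Up to bounded cost, they agree there in the case of a disk, and differ by a power of a twist in the case of an annulus. The exponent is polynomial, because the spanning paths have length $O(\log n)$ and the core has length at least $n^{-O(1)}$. Thus $d(W_{k-1},W_k)=O(s)$.

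Finally, each edge of $V$ has length $O(\log n)$ in the $\varepsilon$-thick part of $\rho_0$, and the thin components of $(S,\rho_0)$ are disks. Hence $d(V,W_0)=O(s\log n)$. The same holds for $V'$ and $W_r$.
\end{proof}

\section{The case of one handlebody}\label{sec:one}
Let $H$ be a handlebody with boundary $\Sigma$ of genus $g\geq1$. An {\it interval} is a set $J=[a,b]$ of integers with $a<b$, and we put $|J|=b-a$.

\begin{definition}\label{def:adm}
A sequence of graphs $G_0,\ldots,G_l$ in $\Sigma$ is {\it $H$-admissible} if $l=O(n)$ and one of the following holds.
\begin{itemize}
\item[(a)] For each interval $J$, the edges common to all $G_i$ with $i\in J$ carry at least $g-|J|+1$ curves of some cut system of $H$.
\item[(b)] There is a union $A$ of disjoint essential annuli such that the edges common to all $G_i$ carry every closed curve in $\Sigma\setminus A$. Moreover, the edges common to any two consecutive graphs carry every closed curve in $\Sigma$.
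\end{itemize}
\end{definition}

This section proves the following.

\begin{proposition}\label{prop:one}
Let $U_0,\ldots,U_l$ be an $H$-admissible sequence of triangulations of $\Sigma$ with a common vertex set and $O(n)$ triangles. Suppose that they all contain a loop edge $o$ bounding a disk. Then $d(U_0,\Phi U_l)=O(n\log^2n)$ for some homeomorphism $\Phi$ of $\Sigma$ that extends over $H$.
\end{proposition}

\subsection{Cappings}
Let $Y_J$ be $\Sigma$ cut along the edges common to all $U_i$ with $i\in J$. We view it as a subsurface of $\Sigma$ by thickening these edges. A {\it capping} of a subsurface $Y$ is obtained by attaching disks to some meridional boundary circles, leaving at least one circle of each component uncapped. It is {\it maximal} if no further circle can be capped. For a surface $S$, let $S^-$ be the union of its components of negative Euler characteristic, and put $\|S\|=|\chi(S^-)|$.

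\begin{lemma}\label{lem:small}
A maximal capping $S$ of $Y_J$ satisfies $\|S\|\leq2|J|$. If $|J|=1$, then $S$ is a union of disks.
\end{lemma}
\begin{proof}
A component of $Y_J$ that lies in a disk of $\Sigma$ becomes a disk in $S$. Fill in the trivial boundary circles of the other components. This gives disjoint essential subsurfaces of $\Sigma$. Their closed curves have geometric intersection number zero with every curve carried by the common edges. In case (b) these subsurfaces are therefore annuli, and there are none if $|J|=1$.

In case (a), isotope the carried curves of the cut system off these subsurfaces and compress along them. The subsurfaces now lie in a closed surface of genus at most $|J|-1$, and a circle that is trivial there is meridional. Filling in trivial circles once more, we obtain both assertions from the additivity of the Euler characteristic.
\end{proof}

Let $S$ be a capping of $Y$. Each element of the mapping class group $\Mod(S)$ lifts to a homeomorphism of $Y$, which we extend to $\Sigma$ by the identity. Two lifts differ by twists about capped circles and by pushes of capped circles around loops. These extend over $H$, since the capped circles bound disks in $H$. So the classes whose lifts extend over $H$ form a well-defined subgroup $\Mod_H(S)$.

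A {\it $J$-surface} is a capping $S$, without disk components, of a union of components of $\Sigma$ cut along some of the edges common to all $U_i$ with $i\in J=[a,b]$. Each such $U_i$ induces a triangulation of $S$ by coning the caps. Fix the frames $\fr(U_i)$ on $S$, and put
\[
c(J,S)=\min_{\Phi\in\Mod_H(S)}d\big(\fr(U_a),\Phi\,\fr(U_b)\big).
\]
Since $d$ is invariant under homeomorphisms, for $a<m<b$ we have
\begin{equation}\label{eq:tri}
c([a,b],S)\leq c([a,m],S)+c([m,b],S).
\end{equation}

\subsection{Three reductions}
We keep the notation $J=[a,b]$.

\begin{claim}\label{clm:ann}
If an annulus $A$ is a capping of a component of $Y_J$, then $U_a$ is close to $\Phi U_b$ on $A$ for some $\Phi\in\Mod_H(A)$.
\end{claim}
\begin{proof}
If the core is meridional, then $\Mod_H(A)=\Mod(A)$ and Lemma~\ref{lem:frame}(2) applies. Suppose that it is not. By Lemma~\ref{lem:small}, every closed curve in $Y_{[i-1,i]}$ is null-homotopic in $H$, so none is a core of $A$. Hence, for $a<i\leq b$, the edges common to $U_{i-1}$ and $U_i$ contain a simple path $p_i$ joining the boundary circles of $A$. The paths $p_i$ and $p_{i+1}$ both lie in $U_i$, so their relative winding is $O(n)$. Thus $p_{a+1}$ and $p_b$ have relative winding $O(n^2)$, and $U_a$ is close to $U_b$.
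\end{proof}

\begin{claim}\label{clm:res}
Let $S=S^-$ be a $J$-surface. There is a capping $S_1=S_1^-$ of a union of components of $Y_J$ such that $\|S_1\|\leq\|S\|$ and
\[
c(J,S)\leq c(J,S_1)+O(\|S\|\log n).
\]
\end{claim}
\begin{proof}
Consider the components of $Y_J$ lying in $S$. Discard those contained in a disk of $S$, and fill in those boundary circles of the others that bound disks in $S$. We obtain disjoint essential subsurfaces of $S$. Let $S_1$ be the union of those that are not annuli.

Outside $S_1$, the triangulations $U_a$ and $U_b$ differ only in disjoint disks and annuli. By Claim~\ref{clm:ann}, we may apply an element of $\Mod_H(S)$ supported in these annuli and assume that $U_a$ and $U_b$ are close on $S\setminus\Int S_1$. Let $W$ be a frame of $S\setminus\Int S_1$ close to both.

Adding to $W$ the frame $\fr(U_a)$ or $\fr(U_b)$ of $S_1$ gives triangulations $W_a$ and $W_b$ of $S$. They have $O(\|S\|)$ triangles and are close to $U_a$ and $U_b$, respectively. Moreover, $d(W_a,\Phi W_b)\leq c(J,S_1)$ for some $\Phi\in\Mod_H(S)$ supported in $S_1$. Now apply Lemma~\ref{lem:frame}(3) at both ends.
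\end{proof}

\begin{claim}\label{clm:cap}
Let $S_1$ be as in Claim~\ref{clm:res}, and let $S_2$ be a maximal capping obtained by capping further circles of $S_1$. Then
\[
c(J,S_1)\leq c(J,S_2^-)+O(\|S_1\|\log n).
\]
\end{claim}
\begin{proof}
We may assume that $S_1$ is connected. Choose $f$ such that $fU_a$ is close to $U_b$ on $S_1$. If $S_2$ is a disk, then $f\in\Mod_H(S_1)$, and Lemma~\ref{lem:frame}(3) finishes the proof. If $S_2$ is an annulus, then $c(J,S_2)=O(\log n)$ by Claim~\ref{clm:ann}. So it suffices to prove the inequality with $S_2$ in place of $S_2^-$, when $S_2$ is not a disk.

Let $\Phi$ realize $c(J,S_2)$, and let $V$ be the frame $\fr(U_a)$ of $S_2$. Since $fU_a$ is also close to $U_b$ on $S_2$,
\[
d(V,\Phi fV)\leq c(J,S_2)+O(\|S_1\|\log n).
\]
Join the newly capped circles to an uncapped circle by disjoint arcs in $S_1$, following a spanning tree of the dual graph of $U_a$. Removing a neighborhood of these arcs and of $\partial S_1$ leaves a surface $S'\subset S_1$, which is $S_2$ minus a collar. Put a copy of $V$ on $S'$, and a frame close to $U_a$ on the rest of $S_1$. The arcs cross $U_a$ polynomially many times. So we obtain a triangulation $W$ of $S_1$ that is close to $U_a$ and has $O(\|S_1\|)$ triangles.

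Represent $\Phi f\in\Mod(S_2)$ by a homeomorphism $f'$ supported in $S'$. Performing moves inside $S'$ gives $d(W,f'W)\leq d(V,\Phi fV)$. On $S_1$ we have $f'=\Phi'f$, where $\Phi'$ is a lift of $\Phi$ and hence lies in $\Mod_H(S_1)$. Thus $f'W$ is close to $\Phi'U_b$, and Lemma~\ref{lem:frame}(3) applies at both ends.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:one}]
Let $B(m)$ be the maximum of $c(J,S^-)$, where $|J|\leq m$ and $S$ is a maximal capping of a union of components of $Y_J$. Lemma~\ref{lem:small} gives $B(1)=0$ and $\|S\|\leq2|J|$. Halve $J$, use \eqref{eq:tri}, and apply Claims~\ref{clm:res} and \ref{clm:cap} to each half. This gives
\[
B(2m)\leq2B(m)+O(m\log n).
\]
Hence $B(l)=O(n\log^2n)$.

The complement $S$ of the disk bounded by $o$ is a $[0,l]$-surface with $\|S\|=O(n)$. The two claims give $c([0,l],S)=O(n\log^2n)$. We conclude by Lemma~\ref{lem:frame}(1) and one disk move inside $o$.
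\end{proof}

\section{The case of three handlebodies}\label{sec:three}
Let $\Sigma$ be a closed surface of positive genus $O(n)$, and let $P\subset\Sigma$ be a non-empty set of $O(n)$ points. A {\it $P$-graph} is a set of pairwise non-crossing isotopy classes of essential arcs in $(\Sigma,P)$. We represent the arcs by geodesics for a hyperbolic metric with cusps at $P$. An embedded graph with vertices in $P$ gives a $P$-graph carrying the same essential curves: subdivide at the points of $P$, discard trivial loops and identify parallel edges.

\subsection{Sections of a veering triangulation}
We recall some facts from \cite[Sections 2--4]{MT}. Let $q$ be a quadratic differential on $\Sigma$ with at most simple poles, and let $P'$ be a finite set containing its zeros and poles. Regard all points of $P'$ as singularities, and suppose that no saddle connection is horizontal or vertical. A {\it veering edge} is a saddle connection that is the diagonal of an immersed rectangle with horizontal and vertical sides and no singularity in its interior.
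\begin{itemize}
\item[(V1)] There is an ideal triangulation of $(\Sigma\setminus P')\times\R$ whose edges project to the veering edges \cite[Theorem 2.1]{MT}. Triangulations of $\Sigma$ by veering edges correspond to the subcomplexes that are graphs of functions $\Sigma\setminus P'\to\R$. They are called {\it sections}.
\item[(V2)] Every set of pairwise non-crossing veering edges extends to a section \cite[Lemma 3.2]{MT}.
\item[(V3)] For a saddle connection $\sigma$, consider the maximal singularity-free rectangles with a diagonal in $\sigma$. The {\it rectangle hull} $\mathbf r(\sigma)$ consists of the edges of the convex hulls of the singularities on their boundaries. These are veering edges, and $\mathbf r(\sigma)=\sigma$ if $\sigma$ is a veering edge. If $\sigma$ and $\sigma'$ do not cross, then neither do $\mathbf r(\sigma)$ and $\mathbf r(\sigma')$ \cite[Lemma 4.1]{MT}.
\end{itemize}

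The saddle connection $\sigma$ is homotopic in $\Sigma$, relative to its ends, into $\mathbf r(\sigma)$. To see this, move a point along $\sigma$, and follow a singularity on the boundary of the largest singularity-free rectangle centered at the point with a diagonal in $\sigma$. This singularity changes only when two lie on the same rectangle, and those two are joined in $\mathbf r(\sigma)$.

Each edge of a $P'$-graph $G$ has a $q$-geodesic representative, which is a chain of saddle connections. These saddle connections do not cross each other. Let $h(G)$ be the union of their rectangle hulls. Then $h(G)$ carries every curve carried by $G$, and $G\subset G'$ implies $h(G)\subset h(G')$. By (V2) and (V3), we can choose a section $U(G)$ containing $h(G)$.

Two sections meet in a subcomplex. Over each component of the complement of its projection, one lies strictly above the other. Hence their pointwise maximum and minimum are sections. It follows that the pointwise median $\med(U,U',U'')$ of three sections is a section. It contains every edge belonging to two of them, and $\med(U,U,U')=U$.

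\begin{lemma}\label{lem:proj}
If $G_0,\ldots,G_l$ is an $H$-admissible sequence of $P'$-graphs and $U,U'$ are sections, then the sequence $U_i=\med(U,U',U(G_i))$ is $H$-admissible.
\end{lemma}
\begin{proof}
Let $G$ consist of the edges common to all $G_i$ with $i\in J$. The sections $U(G_i)$ with $i\in J$ agree over $h(G)$, and so do the $U_i$. Thus $h(G)$ lies in the union of the closed edges and triangles common to these $U_i$. Pushing paths out of the triangles, we see that the common edges carry every curve carried by $G$.
\end{proof}

\begin{lemma}\label{lem:flat}
For any two $P$-graphs $x$ and $y$, there are $q$ and $P'\supset P$ as above such that $|P'|=O(n)$ and all edges of $x$ and $y$ are veering edges.
\end{lemma}
\begin{proof}
Extend $x$ to a triangulation $\bar x$ with vertex set $P$, and overlay $y$. All but $O(n)$ faces are quadrilaterals with sides alternately in $\bar x$ and $y$. The remaining faces have boundedly many sides.

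Give every edge of the overlay length one. Declare it horizontal if it lies in $\bar x$, and vertical otherwise. Give a corner the angle $\pi/2$ if its sides have different directions, and $\pi$ otherwise. Fill the alternating quadrilaterals with unit squares. To fill any other face, take a flat collar of width $1/4$ along its boundary, and close it up by folding each inner side at its midpoint.

This defines a quadratic differential with $O(n)$ singularities. Let $P'$ consist of these and $P$. The new points lie inside faces, and we place them off all geodesic arcs of $(\Sigma,P)$, so that every $P$-graph is a $P'$-graph. The edges of $x$ and $y$ are horizontal or vertical saddle connections. After a small generic rotation they are veering edges, and no saddle connection is horizontal or vertical.
\end{proof}

\subsection{The median triangulation}
Two $P$-graphs are {\it $H$-joined} if they are connected by a concatenation of at most three $H$-admissible sequences of $P$-graphs.

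\begin{proposition}\label{prop:three}
Let $H_\alpha,H_\beta,H_\gamma$ be handlebodies bounded by $\Sigma$. Let $x,y,z$ be $P$-graphs with a common loop edge $o$ bounding a disk in $\Sigma$. Suppose that
\begin{itemize}
\item $x$ contains cut systems of $H_\alpha$ and $H_\beta$, and $y$ contains one of $H_\gamma$;
\item $x,y$ are $H_\alpha$-joined, $x,z$ are $H_\beta$-joined, and $y,z$ are $H_\gamma$-joined.
\end{itemize}
Then there is a triangulation $M$ of $\Sigma$ with $O(n)$ triangles, containing every edge that belongs to two of $x,y,z$, with the following property. For each of the three handlebodies, moves of total cost $O(n\log^2n)$ take $M$ to a triangulation whose $1$-skeleton contains a cut system of that handlebody.
\end{proposition}
\begin{proof}
Apply Lemma~\ref{lem:flat} and put $M=\med(U(x),U(y),U(z))$. An edge belonging to two of $x,y,z$ is a veering edge. So it belongs to two of the three sections, and hence to $M$.

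As $G$ runs through the sequences from $x$ to $y$, the section $\med(U(x),U(z),U(G))$ runs from $U(x)$ to $M$, and it always contains $o$. By Lemma~\ref{lem:proj} and Proposition~\ref{prop:one}, we have $d(U(x),\Phi M)=O(n\log^2n)$ for some $\Phi$ extending over $H_\alpha$. The triangulation $\Phi^{-1}U(x)$ contains a cut system of $H_\alpha$, as required.

For $H_\beta$ and $H_\gamma$, argue in the same way with $\med(U(x),U(y),U(G))$, where $G$ runs from $x$ to $z$ and from $y$ to $z$, respectively.
\end{proof}

A path $\alpha^0,\ldots,\alpha^l$ of type-$0$ edges with $l=O(n)$, together with graphs $x\supset\alpha^0$ and $y\supset\alpha^l$, gives the sequence
\begin{equation}\label{eq:seq}
x,\quad\alpha^0\cup\alpha^1,\quad\ldots,\quad\alpha^{l-1}\cup\alpha^l,\quad y.
\end{equation}
It satisfies Definition~\ref{def:adm}(a), since $m$ consecutive cut systems share at least $g-m+1$ curves. Thus Proposition~\ref{prop:three} applies to any loop whose length and genus are $O(n)$. We take for $x,y,z$ the three good pairs, each with a small loop $o$ added. The set $P$ consists of the crossings of the good pairs, a point on each curve, a point on $o$ and a point inside $o$.

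\section{Static curves and standard summands}\label{sec:static}
Suppose that $L_X\leq n$. Consider all loops of length at most $n$ giving a manifold $X_0$ such that $X$ is the connected sum of $X_0$ and a standard manifold. Choose one satisfying the following:
\begin{itemize}
\item[(A)] The genus $g$ is as small as possible.
\end{itemize}
If $g\leq1$, then $X$ is standard, so we assume $g\geq2$. Put all curves of the loop in minimal and general position, with isotopic curves coinciding.

\subsection{Pieces and tubes}
A curve of a given color is {\it static} if it belongs to every cut system on the path of that color. Counted with their colors, there are at least $3g-n$ static curves. Let $\Lambda$ be the graph with these as vertices, in which partners in one of the three good pairs are joined by an edge. Static curves that are not adjacent in $\Lambda$ are disjoint. Each component of $\Lambda$ is a path, or a cycle of length divisible by three. Each end of a path has a non-static partner, so there are at most $n$ paths.

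A cycle of $\Lambda$ consisting of distinct curves has two possible regular neighborhoods, distinguished by the product of the signs of its crossings. For length three they are mirror images, and both have genus one. For length six the genus is two or three. A {\it piece} is a thin regular neighborhood of such a cycle of length three, or of length six and genus two, together with all its complementary regions that are disks. Capping the boundary of a piece gives a trisection diagram in which all three pairs are good. It describes a standard manifold by \cite{KT}.

\begin{lemma}\label{lem:leaf}
Two coinciding static curves of different colors form a whole component of $\Lambda$. Every piece has at least two boundary circles.
\end{lemma}
\begin{proof}
Suppose that a piece $Q$ has at most one boundary circle. If it has none, then $X_0$ is standard, contrary to (A). Otherwise $\partial Q$ is meridional in all three handlebodies, so it splits a standard summand off $X_0$. In each color, compress $Q$ to a disk along its static curves of that color. This takes the paths to paths of no greater length. The good pairs remain good, because their other curves miss the static curves of both colors in $Q$. We obtain a loop for the other summand, contrary to (A).

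Now suppose that a curve $c$ is static in two colors and has a static partner $c'$ of the third color. Then $c'$ equals or crosses $c$, so it is the partner of $c$ in both relevant pairs. If $c'$ crosses $c$, the argument above applies to a neighborhood of $c\cup c'$ and splits off $S^4$. If $c'=c$, compressing along $c$ splits off $S^1\times S^3$. Both contradict (A).
\end{proof}

A {\it block} is a union of consecutive pieces with two boundary circles each, together with annuli joining each piece to the next. It has two boundary circles. A {\it tube} is a maximal block. If such pieces and annuli close up to form all of $\Sigma$, we omit one annulus and obtain a single tube.

\begin{lemma}\label{lem:tubes}
There are $O(n)$ tubes, and their total genus is $g-O(n)$.
\end{lemma}
\begin{proof}
Let a component of $\Lambda$ have $m$ vertices and a neighborhood of genus $g'$. A linear chain of $k$ curves has a neighborhood of genus $\lfloor k/2\rfloor$. With Lemma~\ref{lem:leaf}, this gives $3g'=m$ for pieces, $3g'\geq7m/6$ for other cycles, and $3g'\geq7m/6-3$ for paths.

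Let $m_0$ be the number of static curves outside the pieces. The neighborhoods are disjoint, so summing gives
\[
3g\geq(3g-n)+m_0/6-3n.
\]
Hence $m_0\leq24n$, and the pieces have total genus $g-g_0$ with $g_0\leq9n$.

Let $Q$ range over the pieces and $Z$ over their complementary regions, and let $b(Q)$ be the number of boundary circles of $Q$. Then
\[
\sum_Q(b(Q)-2)+\sum_Z(-\chi(Z))=2g_0-2,
\]
and all terms are non-negative. Thus there are $O(n)$ pieces with $b(Q)\geq3$ and $O(n)$ non-annular regions, with $O(n)$ boundary circles in all. The lemma follows.
\end{proof}

\subsection{Collapsing a block}
Let $R$ be a block. Compressing it along its static curves of one color gives an annulus $R_\alpha$, $R_\beta$ or $R_\gamma$. Any two of these annuli are identified by a map that is the identity outside a thin neighborhood of the static curves of the two colors. Use $R_\alpha\cong R_\beta$ and $R_\alpha\cong R_\gamma$ to regard all three as one annulus $A$ with core $\delta$. The identification $R_\beta\to R_\gamma$ is then isotopic to $\tau=t_\delta^{e(R)}$ for an integer $e(R)$, which is additive over the pieces of $R$.

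Replacing $R$ by $A$ is called {\it collapsing} $R$. It gives a surface $\Sigma'$ and three paths of total length at most $n$ for which
\[
(\alpha_\beta,\beta_\alpha),\qquad(\alpha_\gamma,\gamma_\alpha),\qquad(\tau\beta_\gamma,\gamma_\beta)
\]
are good. Disjoint blocks can be collapsed simultaneously.

Let $E_R$ be $R\times B^2$ with $2$-handles attached along the static curves in $R$. The boundary of $((\Sigma\setminus\Int R)\times B^2)\cup E_R$ is a $\Sigma'$-bundle over $S^1$ with monodromy $\tau^{\pm1}$. The manifold $X_0$ is obtained by attaching $2$-handles along collapsed cut systems in three of its fibers, followed by $3$- and $4$-handles.

The {\it type} of a piece in $R$ is its homeomorphism class, taking into account its colored static curves and the order of its two boundary circles. There are finitely many types.

\begin{lemma}\label{lem:block}
The following hold.
\begin{enumerate}
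\item $E_R$ is the exterior of a sphere $F_R$ of self-intersection $\pm e(R)$ in a standard manifold $X_R$. The group $\pi_1(E_R)$ has order at most two and is generated by $\delta$.
\item $X_0$ is determined by the three collapsed handlebodies, the cooriented curve $\delta$ and the number of pieces of each type in $R$. The same holds when several blocks are collapsed.
\item If $e(R)=0$, then either a sphere of self-intersection zero meets $F_R$ transversely once, or $E_R$ is obtained from $S^1\times B^3$ by surgery on one or more loops of a common degree $w\in\{1,2\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Cap $R$ with disks $D_\pm$ with centers $p_\pm$. Its static curves form a trisection diagram of a standard manifold $X_R$. The boundary of $E_R\cup(D_\pm\times B^2)$ is an $S^2$-bundle over $S^1$ whose monodromy twists about the equator. We can attach $B^3\times S^1$, giving $X_R$, so that the circles $\{p_\pm\}\times S^1$ cobound the annulus $(\text{axis})\times S^1$. This annulus and the disks $\{p_\pm\}\times B^2$ form $F_R$. It is the sphere of a doubly pointed diagram in the sense of \cite{GM}.

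Its exterior is $E_R$. Its meridians are the circles parallel to $\delta$, and they fiber $\partial E_R$ with Euler number $\pm e(R)$. The exteriors for consecutive pieces are glued along fibered solid tori. So $(X_R,F_R)$ is the connected sum of the pairs given by the pieces.

We next draw $E_Q$ for a piece $Q$. Its $\alpha$- and $\beta$-handles cancel $1$-handles of $Q\times B^2$, leaving $S^1\times B^3$. Join the two circles of $\partial Q$ by an arc missing the static $\alpha$- and $\beta$-curves. A Kirby diagram of $E_Q$ consists of the framed link given by the $\gamma$-curves, as for $X_Q$, and a dotted circle around the strands crossing this arc. For a block, take the connected sum of these diagrams along the dotted circles.

If $Q$ has genus one, then cutting the capped torus along $\alpha\cup\beta$ gives a square, which $\gamma$ divides into three regions in a row. The points $p_\pm$ lie in different regions. So $\gamma$ is a $(\pm1)$-framed unknot that forms a Hopf link or a $(2,\pm4)$-torus link with the dotted circle. We say that $Q$ has {\it degree} $1$ or $2$ accordingly, and call the framing its {\it sign}. Diagrams of the same degree and opposite signs are mirror images.

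If $Q$ has genus two, then cutting along the $\alpha$- and $\beta$-curves gives an annulus. The two $\gamma$-curves cross it in four spanning arcs, which belong to them alternately. Each $\gamma$-curve is a $0$-framed unknot, being a band sum of an $\alpha$-curve and a $\beta$-curve from different handles. The points $p_\pm$ lie in different regions, so the arc can be chosen to cross one of the $\gamma$-curves exactly once. That curve is a $0$-framed meridian of the dotted circle.

The assertion on $\pi_1(E_R)$ follows from these diagrams.

(2) Reordering the pieces does not change the oriented pair $(X_R,F_R)$. Hence the two exteriors are related by a diffeomorphism that is the identity on the solid torus $\partial D_+\times B^2$. The rest of $\partial E_R$ is a solid torus, and every diffeomorphism of a solid torus relative to its boundary is isotopic to the identity. So we may assume that the diffeomorphism is the natural identification on the whole boundary. It then extends over $X_0$.

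(3) A $0$-framed meridian of the dotted circle gives the required sphere. Such a meridian exists if $R$ has a piece of genus two. It also exists if $R$ has pieces of degrees $1$ and $2$ with opposite signs. Indeed, slide the knot of degree $2$ over that of degree $1$ so as to remove one of its two passages through the dotted circle. It remains unknotted, and its framing becomes $0$.

In the remaining case, $F_R\cdot F_R=0$ forces all pieces to have the same degree $w$, with equally many of each sign. Group them in mirror pairs. The exterior for one pair is the double of $E_Q$ minus a neighborhood of a loop homotopic to $\delta$. This double is $S^1\times S^3$ surgered on a loop of degree $w$, so the exterior is $S^1\times B^3$ surgered on such a loop. Gluing these exteriors along solid tori gives the assertion.
\end{proof}

\begin{lemma}\label{lem:short}
After any block $R$ is collapsed, every cut system on the three paths meets $\delta$ essentially, and $|e(R)|=O(n)$. Every tube has $O(n)$ pieces. In particular, $g=O(n^2)$.
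\end{lemma}
\begin{proof}
List the collapsed cut systems in the order
\[
\beta_\gamma,\ldots,\beta_\alpha,\ \alpha_\beta,\ldots,\alpha_\gamma,\ \gamma_\alpha,\ldots,\gamma_\beta.
\]
Suppose that one of them, $\xi$, is disjoint from $\delta$. Applying $\tau$ to all systems before $\xi$ gives a loop on $\Sigma'$ of length at most $n$. Let $X'$ be its manifold.

The curve $\delta$ bounds a disk in the handlebody of $\xi$. A neighborhood of this disk is a $2$-handle in $X_0$ attached to $E_R$ along a meridian of $F_R$, with the framing given by neighboring meridians. Its union with $E_R$ is $X_R$ minus a ball. In $X'$, the union of the corresponding $2$-handle with $A\times B^2$ is a ball. The complements of these two unions are diffeomorphic: trivialize the $\Sigma'$-bundle away from the fiber of $\xi$, and note that regluing by $\tau$ at that fiber is absorbed by the surgery on $\delta$. Thus $X_0\cong X'\#X_R$, contrary to (A).

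We may therefore choose in each system a curve crossing $\delta$ essentially. Let $c$ be the first of these curves, and append $\tau c$ to the list. Consecutive curves meet at most once, so their relative twisting about $\delta$ is bounded. The relative twisting of $c$ and $\tau c$ is $|e(R)|+O(1)$; see \cite[Section 2.4]{MM}. Hence $|e(R)|=O(n)$.

The initial blocks of a tube thus give $O(n)$ values of $e$. It suffices to show that no value occurs three times. Otherwise there are adjacent blocks $R_1,R_2$ with $e(R_1)=e(R_2)=0$. Collapsing $R_2$ gives a loop for a manifold $X'$ containing $E_{R_1}$, and $X_0$ is obtained from $X'$ by replacing $A\times B^2$ with $E_{R_2}$. We apply Lemma~\ref{lem:block}(3), exchanging $R_1$ and $R_2$ if necessary.

If $F_{R_1}$ meets a sphere of self-intersection zero once, then $\delta$ bounds a disk in $E_{R_1}$ with the product framing. As above, $X_0\cong X'\#X_{R_2}$. If neither block has such a sphere, let their degrees be $w_1\leq w_2$. Every diffeomorphism of $S^1\times S^2$ extends over $S^1\times B^3$. So $X_0$ is obtained from $X'$ by surgery on loops homotopic to $\delta^{\pm w_2}$. These are null-homotopic in $E_{R_1}$, since $w_1$ divides $w_2$. Hence $X_0$ is the connected sum of $X'$ with $S^2$-bundles over $S^2$. Both cases contradict (A).

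The bound on $g$ now follows from Lemma~\ref{lem:tubes}.
\end{proof}

\section{Proofs of the upper bounds}\label{sec:upper}
We keep the loop of Section~\ref{sec:static}. In each tube with more than one piece, collapse the block $R_j$ consisting of all pieces but the first. The resulting surface $\Sigma'$ has genus $O(n)$. Let $H'_\alpha,H'_\beta,H'_\gamma$ be the collapsed handlebodies. The third good pair is now twisted by
\[
\tau=\prod_jt_{\delta_j}^{e_j},\qquad e_j=e(R_j)=O(n).
\]
Let $\Gamma\subset\Sigma'$ be the union of the static curves in the first pieces of these tubes. Enlarge the collapsed annulus $A_j$ so that it abuts the first piece of its tube.

\subsection{The twisted pair}
\begin{proposition}\label{prop:main}
There is a triangulation $M$ of $\Sigma'$ with $O(n)$ triangles such that the following hold.
\begin{enumerate}
\item The curves $\delta_j$ are homotopic to closed edge paths of total length $O(n)$.
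\item For each collapsed handlebody, moves of total cost $O(n\log^2n)$ take $M$ to a triangulation whose $1$-skeleton contains a cut system of it.
\end{enumerate}
\end{proposition}
\begin{proof}
We arrange the hypotheses of Proposition~\ref{prop:three} in three steps.

{\it Step 1.} Identify $A_j$ with $(\R/\Z)\times[0,3]$. Put $A'_j=(\R/\Z)\times[1,2]$ and $A'=\bigcup_jA'_j$. By Lemma~\ref{lem:short}, no curve of the three paths lies in $A_j$. Replace each arc of a curve in $A_j$ by a homotopic arc with the same ends, as follows. An arc returning to the same boundary circle becomes a round semicircle. A spanning arc becomes vertical outside $A'_j$ and straight inside $A'_j$.

Any two lifts of the new arcs cross at most once, so no number of crossings increases. Let $\tau$ be the linear shear on each $A'_j$. It preserves this family of arcs. Hence all the required disjointness and goodness relations hold for the actual curves. Put
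\[
x=\alpha_\beta\cup\beta_\alpha,\qquad y=\alpha_\gamma\cup\gamma_\alpha,\qquad z_0=\beta_\gamma\cup\tau^{-1}\gamma_\beta.
\]

{\it Step 2.} In each $\alpha$-curve of $\Gamma$, contract to a point an arc containing all its crossings with other curves. The quotient surface is again $\Sigma'$. The graphs $x$ and $y$ are unchanged, because each has only one crossing on that $\alpha$-curve.

Let $P$ consist of the contracted points, the crossings of $x,y,z_0,\tau z_0$, and a point on each curve. Then $|P|=O(n)$. The sequences \eqref{eq:seq} give admissible sequences of $P$-graphs from $x$ to $y$, from $x$ to $z_0$ and from $y$ to $\tau z_0$, for $H'_\alpha$, $H'_\beta$ and $H'_\gamma$, respectively.

Follow a spanning arc of $z_0$ in $A_j$ into the adjacent first piece. It must cross $\Gamma$ there. By goodness it misses the $\beta$- and $\gamma$-curves of $\Gamma$, so it passes through a contracted point. Therefore each edge of the embedded graph $z_0$ meets $A'$ in at most two arcs.

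Choose a subgraph $z_1\subset z_0$ consisting of the $\beta$- and $\gamma$-curves of $\Gamma$ and one edge from each essential isotopy class relative to $P$. It has $O(n)$ edges, carries $\beta_\gamma$ and $\tau^{-1}\gamma_\beta$, and meets $\partial A'$ in $O(n)$ points.

{\it Step 3.} Choose a spanning arc $\sigma_j$ of $z_0$ in each $A'_j$. Let $z$ be the union of $z_1$, the arcs $\sigma_j$, $\partial A'$, and $O(n)$ further arcs chosen so that all complementary regions outside $A'$ are disks. Add to $x,y,z$ a small loop $o$ around a new point of $P$, away from $A'$ and all the graphs. Add the vertices of $z$ and $\tau z$ to $P$. The one-step sequences $z_0,z$ and $\tau z_0,\tau z$ are admissible for $H'_\beta$ and $H'_\gamma$, respectively.

For $0\leq k\leq m=\max_j|e_j|$, let $\sigma_j^k$ be the straight arc obtained by twisting $\sigma_j$ exactly $\min\{k,|e_j|\}$ times in the direction of $\tau$. The arcs $\sigma_j^{k-1}$ and $\sigma_j^k$ are equal or have disjoint interiors. Put
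\[
G_0=z,\qquad G_k=(z\setminus\Int A')\cup\bigcup_j(\sigma_j^{k-1}\cup\sigma_j^k)\quad(1\leq k\leq m),\qquad G_{m+1}=\tau z.
\]
All these graphs contain $z\setminus\Int A'$, and consecutive ones also share a spanning arc of each $A'_j$. So the sequence satisfies Definition~\ref{def:adm}(b).

Proposition~\ref{prop:three} now applies to $x,y,z$ and gives (2). Each edge of $\Gamma$ lies in two of $x,y,z$, and hence in $M$. The $\delta_j$ are parallel to distinct boundary circles of a neighborhood of $\Gamma$, which gives (1).
\end{proof}

\subsection{Counting manifolds and relators}
\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:1}]
By Lemma~\ref{lem:block}(2), the following data determine $X_0$:
\begin{itemize}
\item the combinatorial type of $M$ and the cooriented curves $\delta_j$;
\item the number of pieces of each type in each $R_j$;
\item the three sequences of moves, and the cut systems at their ends.
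\end{itemize}
The first two items take $O(n\log n)$ bits, by Proposition~\ref{prop:main}(1) and Lemma~\ref{lem:short}. Every triangulation in the third item has $O(n\log^2n)$ triangles. So a move of cost $k$ is specified by $O(k\log n)$ bits, including the exponent in the case of a twist move. A cut system is specified as a subset of the edges. The total is $O(n\log^3n)$ bits.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}(1)]
If $X$ is standard, then $\pi_1(X)$ is free and $T(\pi_1(X))=0$. Otherwise put $n=L_X+1$. The group $\pi_1(X)$ is the free product of $\pi_1(X_0)$ and a free group. By Lemma~\ref{lem:block}(1), $\pi_1(X_0)$ is the quotient of $\pi_1(\Sigma')$ by cut systems of the three collapsed handlebodies and by elements $\delta_j^{w_j}$ with $w_j\in\{1,2\}$.

Start with the $2$-complex $M$ and follow each of the three sequences of moves. For a disk move, attach the new triangulated disk along its boundary. For a twist move of exponent $k$, each new edge equals an old edge multiplied by the $k$-th power of a loop edge. By repeated squaring, this is expressed with $O(\log n)$ auxiliary edges and triangles. Neither operation changes the fundamental group.

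Finally, cone off the three cut systems and the paths $\delta_j^{w_j}$. We obtain a complex with fundamental group $\pi_1(X_0)$ and $O(n\log^3n)$ triangles. Contracting a spanning tree gives the required presentation.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:3}}
Put $n=L_X+2$. By Lemma~\ref{lem:short}, we can apply Proposition~\ref{prop:three} to the uncollapsed loop, with $n^2$ in place of $n$. A twist move of exponent $k$ can be replaced by $O(|k|)$ disk moves of bounded cost.

A triangulation of $\Sigma$ containing a cut system extends over its handlebody: cone the meridian disks and then the remaining ball. A disk move is realized by attaching the cone on the union of the old and new disks. Hence $M$ extends to triangulations of $H_\alpha,H_\beta,H_\gamma$ with polynomially many tetrahedra.

Let $W\subset H_\alpha$ be a regular neighborhood of the union of $\Sigma$ and the dual graph, including its half-edges ending on $\Sigma$. The complement of $W$ is a handlebody whose spine is a copy of the $1$-skeleton. Every Heegaard splitting of a handlebody is a stabilization of the trivial one \cite{ST}. Therefore the triple
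\[
\big(\overline{H_\alpha\setminus W},\ W\cup H_\beta,\ W\cup H_\gamma\big)
\]
defines a stabilization of our trisection. Do the same for $H_\beta$ and $H_\gamma$, perturbing the three dual decompositions into general position on $\Sigma$.

The new handlebody of a given color is cut into balls by the disks dual to the edges of its triangulation, together with the meridian disks of the edges of the other two dual graphs. The boundaries of all these disks have boundedly many crossings for each triangle of the three triangulations. Choosing cut systems among them gives a diagram of $X_0$ with polynomially many crossings. \qed

\section{Manifolds with a prescribed fundamental group}\label{sec:ex}
\subsection{A loop obtained from a $2$-complex}
\begin{lemma}\label{lem:build}
Let $Z$ be a finite connected $2$-complex with $s$ vertices, each incident to a bounded number of ends of edges and corners of $2$-cells. Then there is a closed $4$-manifold $X$ with $\pi_1(X)\cong\pi_1(Z)$ and $L_X=O(s)$.
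\end{lemma}
\begin{proof}
Thicken the $1$-skeleton to a handlebody. On its boundary, let $u$ and $\beta$ both be the cut system of meridians of the edges outside a spanning tree. Draw the attaching maps of the $2$-cells as curves $\rho_1,\ldots,\rho_r$, having $O(s)$ crossings among themselves and with $u$.

Remove each crossing of the $\rho_i$ by adding a small handle and running one strand over it. Also run each $\rho_i$ over one further small handle. For every new handle, add its meridian to $u$ and a dual curve to $\beta$. Let $u_i$, for $i\leq r$, be the meridian of the further handle of $\rho_i$. On the resulting surface $\Sigma_0$:
\begin{itemize}
\item the pair $(u,\beta)$ is good;
\item the $\rho_i$ are disjoint and simple, and meet $u\cup\beta$ in $O(s)$ points;
\item for $i\leq r$, the curve $u_i$ meets $\rho_i$ once and misses the other $\rho_k$;
\item the quotient of $\pi_1(\Sigma_0)$ by $u$, $\beta$ and the $\rho_i$ is $\pi_1(Z)$.
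\end{itemize}
Below, $i\leq r<j$. Sliding the $u_j$ along the $\rho_i$ over the $u_i$, once for each crossing, gives curves $v_j$ disjoint from all $\rho_i$. This is a path $\eta$ of $O(s)$ type-$0$ edges.

Let $u'_i$ be a parallel copy of $u_i$, so close that the annulus between them misses the other curves of $\eta$. Replace a small disk around $\rho_i\cap u'_i$ by a one-holed torus containing dual curves $a_i,b_i$. Rejoin $\rho_i$ and $u'_i$ through this torus to obtain disjoint curves $\gamma_i$ and $\gamma'_i$. We do this so that $\gamma_i$ meets $b_i$ once and misses $a_i$, while $\gamma'_i$ meets $a_i$ once and misses $b_i$. Call the new surface $\Sigma$, and put
\[
\alpha_\beta=u\cup\{a_i\},\quad\beta_\alpha=\beta\cup\{b_i\},\quad\alpha_\gamma=\{u_i,a_i,v_j\},\quad\gamma_\alpha=\{\gamma_i,\gamma'_i,v_j\}.
\]
The pairs $(\alpha_\beta,\beta_\alpha)$ and $(\alpha_\gamma,\gamma_\alpha)$ are good, and $\eta$ joins $\alpha_\beta$ to $\alpha_\gamma$.

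Let $\rho_i^\circ$ be the arc of $\rho_i$ outside the small disk. The complement of $\bigcup(\gamma_i\cup b_i)$ in $\Sigma$ is identified with the complement of $\bigcup\rho_i^\circ$ in $\Sigma_0$, with $\gamma'_i$ corresponding to $u'_i$. Let $\theta$ be a homeomorphism of $\Sigma_0$ that pushes all the curves crossing each $\rho_i^\circ$ along this arc and past one end. We take its support to miss the $u'_i$ and the $v_j$. Then
\[
\beta_\gamma=\theta\beta\cup\{b_i\},\qquad\gamma_\beta=\{\gamma_i,\gamma'_i,\theta u_j\}
\]
form a good pair on $\Sigma$.

Pushing a strand past an end of $\rho_i^\circ$ is a slide over $b_i$. So $O(s)$ slides take $\beta_\alpha$ to $\beta_\gamma$. The image of $\eta$ under $\theta$, with $u'_i$ in place of $u_i$ and the $\gamma_i$ added, joins $\gamma_\beta$ to $\gamma_\alpha$. We have built a loop of length $O(s)$. Killing the $a_i$ and $b_i$ first shows that its manifold has fundamental group $\pi_1(Z)$.
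\end{proof}

\subsection{Completion of the proofs}
\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:1}]
For some $c'>0$ and all large $m$, there are at least $\exp(c'm\log m)$ connected simple cubic graphs with $2m$ vertices. Given one, take a copy of $(\text{pair of pants})\times S^1$ for each vertex. Glue the copies along the edges by maps exchanging the two circle factors. The result is a Haken graph manifold whose fundamental group determines the graph \cite{W1,W2}. It has a triangulation of bounded valence with $O(m)$ vertices.

Lemma~\ref{lem:build} realizes each of these groups by a $4$-manifold $X$ with $L_X=O(m)$. The groups are freely indecomposable and not cyclic, so removing a standard summand does not change them. Thus different graphs require different members of the family defining $N(n)$. Take $m$ proportional to $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}(2)]
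Take a presentation with $t=T(\pi)$ relators of length at most three. Generators occurring in no relator are supplied by summands $S^1\times S^3$, which add nothing to the length of a loop. So assume that $t\geq1$ and that every generator occurs.

Take one oriented edge for each occurrence of a generator, with all endpoints distinct. Join the at most $6t$ endpoints by a path. Order them so that, for each generator, the initial points of its edges are consecutive, and so are the terminal points, in the same order. Attach a square between each two consecutive edges of the same generator. The resulting complex has the free group on the generators as its fundamental group.

The cyclic words of the relators match the endpoints in pairs. Radix sorting reaches an order in which matched points are adjacent in $O(\log(t+2))$ rounds. Each round moves a subsequence to the front, keeping the order within it and within its complement.

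For each round, add a new path on copies of the points in the new order, and join each point to its previous copy. For each edge of the new path, attach a $2$-cell along this edge, two joining edges and a subpath of the previous path. This does not change the fundamental group, and it uses each edge of the previous path at most three times.

Finally attach the relators, connecting matched endpoints through the joining edges and one edge of the last path. The complex has fundamental group $\pi$, has $O(t\log(t+2))$ vertices, and satisfies the hypothesis of Lemma~\ref{lem:build}.
\end{proof}

\end{document}
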